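# The Bateman–Horn conjecture for systems of determinants and Pfaffians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotsovolis and Woo proved the Bateman–Horn conjecture for the determinant, the Pfaffian and the symmetric determinant, one polynomial at a time and with no rate of convergence. We prove it for systems of such polynomials, saving an arbitrary power of the logarithm. Examples include all principal minors of a matrix, all principal Pfaffians of a skew-symmetric matrix, and the determinants along an arithmetic progression of matrices. In boxes within a power of a logarithm of a cube, we treat all minors at once.

## 1. Introduction

### Previous results

Let $(V,F)$ be $(\mathrm{Mat}_n,\det)$, $(\mathrm{Skew}_{2n},\mathrm{Pf})$ or $(\mathrm{Sym}_n,\det)$. Kotsovolis and Woo [KW] showed that the number of $X\in V(\mathbb Z)$ of height at most $T$ with $F(X)$ prime is $1+o(1)$ times the Bateman–Horn prediction. They count points on each level set $F=p$ using homogeneous dynamics.

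The closest other results are the following.

- Destagnol and Sofos [DS] treat polynomials whose singular locus has codimension exponentially large in the degree. For the three families above this codimension is bounded.
- Green, Tao and Ziegler [GT, GTZ] treat linear systems of finite complexity, and Leng [L] saves any power of the logarithm there. Tao and Ziegler [TZ] treat translation-invariant patterns $n+P_i(\mathbf m)$.
- Green and Sawhney [GS] treat $x,y,x^2+ny^2$. Achenjang and Woo [AW] extend this to several binary linear forms and one definite quadratic form.
- Nevo and Sarnak [NS] and Horesh and Nevo [HN] prove Zariski density of matrices with prime entries and fixed determinant or Pfaffian.

### New results

Fix $\kappa\ge1$. A *box of scale $T$* is a set $B=\prod_{i=1}^N[-T_i,T_i]$ with $T\le T_i\le T^\kappa$. We write $|B|$ for its volume. The *cube* is $[-T,T]^N$.

Given $F_1,\dots,F_r\in\mathbb Z[x_1,\dots,x_N]$ and rationals $a_i\ne0$ and $a_i'$, put $P_i=a_iF_i+a_i'$. This allows signs, shifts and the removal of fixed divisors. Let
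$$\beta_p=(1-1/p)^{-r}\operatorname{meas}\{x\in\mathbb Z_p^N: P_i(x)\in\mathbb Z_p^\times\text{ for all }i\},\qquad \mathfrak S=\prod_p\beta_p .$$
We say that the system satisfies **BH($A$)** in $B$ if, for every fixed choice of $a_i,a_i'$, the product $\mathfrak S$ converges absolutely and, uniformly for convex $K\subset B$,
$$\#\{x\in K\cap\mathbb Z^N:\text{every }P_i(x)\text{ is prime}\}=\mathfrak S\int_{\substack{x\in K\\ \text{all }P_i(x)\ge2}}\frac{dx}{\prod_i\log P_i(x)}+O\Big(\frac{|B|}{(\log T)^{A}}\Big),\tag{1}$$
$$\sum_{x\in K\cap\mathbb Z^N}\prod_i\mu(P_i(x))\ll \frac{|B|}{(\log T)^{A}}.\tag{2}$$
Here the Möbius function $\mu$ is zero off the positive integers. The implied constants are ineffective.

**Theorem 1.** Let $(V,F)$ be any of the three pairs above, with $n\ge1$. Let $\psi_1,\dots,\psi_r$ be nonzero, pairwise non-proportional integer linear forms in $d$ variables, and let $C_i\in V(\mathbb Z)$. Then the system
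$$F\big(\psi_i(X_1,\dots,X_d)+C_i\big),\qquad 1\le i\le r,$$
on $V^d$ satisfies BH($A$) in the cube for every $A$.

The case $r=d=1$ gives the three main theorems of [KW] with an error term, and also for $F+c$ in place of $F$. The case $n=1$ is the theorem on linear equations in primes.

**Theorem 2.** Each of the following systems, and each of its subsystems, satisfies BH($A$) in the cube for every $A$.

(a) Any set of minors of a generic $m\times n$ matrix in which no two have both the same column set and the same last row. Examples are all entries together with all principal minors, all entries together with all $m\times m$ minors ($m\le n$), and all contiguous minors.

(b) The Pfaffians of all nonempty principal submatrices of even size of a generic skew-symmetric matrix.

(c) All leading principal minors of a generic symmetric matrix, together with its entries above the diagonal.

**Theorem 3.** For all $m,n,\kappa,A$ there is $C$ with the following property. The system of **all** minors of a generic $m\times n$ matrix satisfies BH($A$) in every box of scale $T$ in which the entries of row $i$ range over $[-U_i,U_i]$, with $U_{i+1}\ge U_i(\log T)^C$.

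For a single polynomial, only one row needs to be free.

**Theorem 4.** Let $X$ be a square, skew-symmetric or symmetric matrix. Suppose that its last row consists of independent variables, apart from the diagonal zero in the skew case. Suppose that the entries not determined by that row are arbitrary integer polynomials of degree at most $1$ in further variables. Let $F=\det X$, or $F=\mathrm{Pf}\,X$ in the skew case, and assume $F$ is irreducible over $\mathbb Q$. In the symmetric $n\times n$ case, assume also that the leading minor of size $n-1$ has degree $n-1$. Then $F$ satisfies BH($A$) in the cube for every $A$.

This includes absolutely irreducible forms of degree $n$ in $n+2$ variables.

**Corollary.** The number of $n\times n$ integer matrices of height at most $T$ whose $2^n-1$ principal minors are all prime is asymptotic to $c_nT^{n^2}(\log T)^{1-2^n}$. The number of skew-symmetric ones whose principal Pfaffians are all prime is asymptotic to $c_n'T^{n(n-1)/2}(\log T)^{1-2^{n-1}}$. Both constants are positive.

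Positivity holds because all the polynomials equal $1$ at one integer point: the identity matrix, or the skew-symmetric matrix with ones above the diagonal.

In Theorem 3 fixed divisors must be removed. Take a totally positive integer matrix $x_0$ and a large $p_0$. Let $a_i'=0$ and let $1/a_i$ be the $p_0$-smooth part of $F_i(x_0)$. Then every $\beta_p$ is positive, and the main term in (1) is $\gg|B|(\log T)^{-r}$.

Apart from cases of degree at most two and the single-polynomial asymptotics of [KW], these results are new to my knowledge. I do not prove Theorem 3 for the exact cube.

### Method

As in [NS], we use linearity in the last row. We translate that row in several directions, chosen so that each earlier polynomial of the system is constant along one of them. Cauchy–Schwarz then leaves a local box norm of the primes, based at the point $F(x)$.

The main observation is that, with all other rows frozen, $F(x)$ is already spread over its whole range up to logarithmic factors. The base point can therefore be replaced by a free variable. Concatenation and Leng's Gowers norm estimate, which are also combined in [GS], finish the proof.

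**Notation.** Put $\mathcal L=\log T$, with $T$ large. Unless otherwise indicated, $\mathbb P$ and $\mathbb E$ refer to $x$ uniform in $B\cap\mathbb Z^N$. The letter $c$ denotes a positive constant that may change from line to line, and $\omega(n)$ counts distinct prime factors. For a nonzero polynomial $g$, let $S(g)$ be the largest value of $\prod T_i^{e_i}$ over the monomials $x^{\mathbf e}$ of $g$. Thus $|g|\ll S(g)$ on $B$.

## 2. Values of polynomials

The following facts are standard. Part (b) is a form of Ekedahl's sieve, and part (c) goes back to van der Corput.

**Lemma 5.** Let $g,g_1,\dots,g_k$ be fixed nonzero integer polynomials, and let $2\le L\le T^{1/2}$.

(a) $\mathbb P(|g(x)|\le S(g)/L)\ll L^{-c}$. The same holds for normalised Lebesgue measure on $B$.

(b) If the $g_i$ have no common nonconstant factor, then $\mathbb P(\gcd_i g_i(x)>L)\ll L^{-c}$. Here the gcd of zeros counts as infinite.

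(c) For fixed $\lambda\ge1$, we have $\mathbb E\,1_{g(x)\neq0}\lambda^{\omega(g(x))}\ll\mathcal L^{O(1)}$.

*Proof.* (a) Rescale $B$ to $[-1,1]^N$, so that $g/S(g)$ has a coefficient of modulus at least $1$. Consider a one-variable polynomial of degree at most $D$ with a coefficient of modulus at least $\delta^{1/2}$. In $[-1,1]$, it has modulus at most $\delta$ only on $O(1)$ intervals of total length $O(\delta^{1/(2D)})$. Now induct on $N$. Passing to lattice points adds $O(1/T)$.

The same induction in $\mathbb Z_p$, using leading coefficients, shows that the solutions of $g\equiv0\pmod{p^e}$ have density $O(p^{-ce})$, uniformly in $p$.

(b) We first show, by induction on $N$, that the probability that some prime $p>\sqrt T$ divides every $g_i(x)$ is $O(T^{-1/2})$. The case $N=0$ is trivial.

Write $x=(x',x_N)$. By Gauss's lemma, the ideal generated by the $g_i$ in $\mathbb Z[x]$ contains a nonzero polynomial $R(x')$. Except with probability $O(1/T)$, the value $R(x')$ is nonzero and so has $O(1)$ prime factors $p>\sqrt T$. Fix such a $p$. If some $g_i(x',\cdot)$ is nonzero modulo $p$, then $p\mid g_i(x)$ has probability $O(T^{-1/2})$ in $x_N$. Otherwise $p$ divides the values at $x'$ of all coefficients of all the $g_i$. These coefficients have no common nonconstant factor, so the induction hypothesis applies.

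If the gcd exceeds $L$ and has no prime factor above $\sqrt T$, then it has a divisor $d\in(L,T]$. Let $\rho(d)$ be the density of common zeros modulo $d$, which is multiplicative. The common zero set has codimension at least two, so $\rho(p)\ll p^{-2}$. Together with $\rho(p^e)\ll p^{-ce}$, this gives $\rho(p^e)\ll p^{-3/2-ce/4}$. Hence $\sum_d\rho(d)d^{c/8}$ converges, and $\sum_{d>L}\rho(d)\ll L^{-c/8}$.

(c) Choose a fixed integer $v$ with $|g|\le T^v$ on $B$. Let $d$ be the product of the $\lfloor\omega(g(x))/v\rfloor$ smallest prime factors of $g(x)$. Then $d\le T$ and $\omega(g(x))\le v\omega(d)+v$. The zeros of $g$ modulo $p$ have density $O(1/p)$, so the mean is $\ll\prod_{p\le T}(1+O(\lambda^v/p))$. ∎

## 3. Box norms and concatenation

Let $n_1,\dots,n_s$ be independent random variables. Let $\Psi$ be real-valued, and let $g_j$ be bounded by $1$ and not depend on $n_j$. Then $s$ applications of Cauchy–Schwarz give the *box inequality*
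$$\Big|\mathbb E\,\Psi(n)\prod_jg_j(n)\Big|^{2^s}\le\mathbb E\prod_{\varepsilon\in\{0,1\}^s}\Psi(n_1^{\varepsilon_1},\dots,n_s^{\varepsilon_s}),\tag{3}$$
where $n_j^0,n_j^1$ are independent copies of $n_j$.

Let $G$ be a finite abelian group and $f:G\to[-1,1]$. Put $\Delta_hf(m)=f(m)f(m+h)$. For a probability measure $\nu$ on $G$, let $\nu^*$ be the law of the difference of two independent samples from $\nu$. For a list $\boldsymbol\nu=(\nu_1,\dots,\nu_s)$ with $s\ge1$, define
$$[f]_{\boldsymbol\nu}=\mathbb E_{m\in G}\,\mathbb E_{h_j\sim\nu_j^*}\,\Delta_{h_1}\cdots\Delta_{h_s}f(m).$$
This lies in $[0,1]$, is symmetric in the $\nu_j$, and is unchanged when $f$ is translated. Also $[f]_{\nu,\boldsymbol\nu}=\mathbb E_{h\sim\nu^*}[\Delta_hf]_{\boldsymbol\nu}$. If every $\nu_j$ is the uniform measure $\mathfrak u$, then $[f]_{\boldsymbol\nu}=\|f\|_{U^s(G)}^{2^s}$.

For functions $f_\varepsilon:G\to[-1,1]$ we have
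$$\Big|\mathbb E_m\mathbb E_{h_j\sim\nu_j^*}\prod_\varepsilon f_\varepsilon(m+\varepsilon\cdot h)\Big|\le[f_0]_{\boldsymbol\nu}^{2^{-s}}.\tag{4}$$
To see this, write $h_j=n_j'-n_j$, replace $m$ by $m+\sum n_j$, and apply (3) and Hölder's inequality.

The next lemma is a concatenation theorem of the kind introduced by Tao and Ziegler, and made quantitative by Peluse and Prendiville, by Kuca, and by Kravitz, Kuca and Leng. Step (5) below follows [KKL, §6].

**Lemma 6.** Let $\ell$ be a power of $2$. Let $\nu_1^\eta,\dots,\nu_s^\eta$ be probability measures on $G$ depending on a random parameter $\eta$. Suppose that
$$\sum_{\xi\in\widehat G}\big(\mathbb E_\eta|\widehat{\nu_j^\eta}(\xi)|^2\big)^\ell\le\Theta\qquad(1\le j\le s).$$
Then there are $t\ge 2$ and $c,C>0$, depending only on $s$ and $\ell$, such that every $f:G\to[-1,1]$ satisfies
$$\mathbb E_\eta[f]_{\nu_1^\eta,\dots,\nu_s^\eta}\le\Theta^C\|f\|_{U^t(G)}^c .$$

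*Proof.* Note that $\Theta\ge1$. Call the left side $\delta$. If $s=1$, then
$$\delta=\sum_\xi|\hat f(\xi)|^2\,\mathbb E_\eta|\widehat{\nu_1^\eta}(\xi)|^2 .$$
Since $\sum|\hat f|^2\le1$, Hölder's inequality gives $\delta^\ell\le\Theta\max|\hat f|^2\le\Theta\|f\|_{U^2}^2$.

Let $s\ge2$, and write $\nu=\nu_1$ and $\boldsymbol\pi=(\nu_2,\dots,\nu_s)$. Then
$$\delta=\mathbb E_mf(m)\,\mathbb E_\eta\mathbb E_{h\sim(\nu^\eta)^*}f(m+h)D_{\eta,h}(m),\qquad D_{\eta,h}(m)=\mathbb E_{k}\prod_{\varepsilon\in\{0,1\}^{s-1}\setminus\{0\}}\Delta_hf(m+\varepsilon\cdot k),$$
where $k_j\sim(\nu_j^\eta)^*$ for $2\le j\le s$. Cauchy–Schwarz in $m$ gives
$$\delta^2\le\mathbb E_{\eta,\eta',h,h'}\mathbb E_m\,f(m+h)f(m+h')D_{\eta,h}(m)D_{\eta',h'}(m).$$
The inner mean has the form (4) for the list $(\boldsymbol\pi^\eta,\boldsymbol\pi^{\eta'})$, with $f_0$ a translate of $\Delta_{h'-h}f$ and with the constant function $1$ at the unused vertices. Also $h'-h$ has law $(\nu^\eta*\nu^{\eta'})^*$. By Hölder's inequality,
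$$\delta^{2^{2s-1}}\le\mathbb E_{\eta,\eta'}[f]_{\nu^\eta*\nu^{\eta'},\,\boldsymbol\pi^\eta,\,\boldsymbol\pi^{\eta'}}.\tag{5}$$

This argument applies to any family of lists, so we may repeat it with $(\eta,\eta')$ as the parameter. After $\log_2\ell$ steps,
$$\delta^{O(1)}\le\mathbb E_{\eta_1,\dots,\eta_\ell}[f]_{\sigma,\boldsymbol\pi^{\eta_1},\dots,\boldsymbol\pi^{\eta_\ell}},\qquad\sigma=\nu^{\eta_1}*\dots*\nu^{\eta_\ell}.$$
Pointwise $\sigma^*\le Z\mathfrak u$, where $Z=\sum_\xi|\hat\sigma(\xi)|^2$, and $\mathbb EZ\le\Theta$. Put $W=[f]_{\mathfrak u,\boldsymbol\pi^{\eta_1},\dots,\boldsymbol\pi^{\eta_\ell}}$. By positivity, the bracket in the last display is at most $\min(1,ZW)\le(ZW)^{1/2}$. Hence $\delta^{O(1)}\le(\Theta\,\mathbb EW)^{1/2}$.

Finally, let $\boldsymbol\rho$ be any list not depending on $\eta$. Apply the case $s-1$ to the derivatives of $f$ along $\boldsymbol\rho$, and use Jensen's inequality. This gives
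$$\mathbb E_\eta[f]_{\boldsymbol\rho,\boldsymbol\pi^\eta}\le\Theta^{O(1)}[f]^{\,c}_{\boldsymbol\rho,\mathfrak u,\dots,\mathfrak u},$$
with $c\le1$ and $O(1)$ copies of $\mathfrak u$. Applying this to $\eta_1,\dots,\eta_\ell$ in turn bounds $\mathbb EW$ as required. ∎

For $f:\mathbb Z\to\mathbb R$ supported on an interval of length $O(M)$, and $t\ge2$, define the Gowers norm by
$$\|f\|_{t,M}^{2^t}=M^{-t-1}\sum_{m,h_1,\dots,h_t\in\mathbb Z}\Delta_{h_1}\cdots\Delta_{h_t}f(m).$$
Hölder's inequality gives $\|f\|_{t,M}^{2^t}\ll M^{-1}\sum|f|^{2^t}$. Restricting $f$ to a residue class does not increase the norm, because the indicator of a residue class is an average of linear phases.

## 4. Removing one polynomial

Split the variables as $x=(u,y)$, where all coordinates of $u$ have the same range $[-U,U]$. Let $F$ be an integer polynomial.

**Spread.** We say that $F$ is *spread over $u$* if for each $2\le L\le T^{1/2}$ there is a set $\mathcal G$ such that $\mathbb P(x\notin\mathcal G)\ll\mathcal L^{O(1)}L^{-c}$ and
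$$\mathbb P_u\big((u,y)\in\mathcal G,\ F(u,y)=m\big)\ll L^4/S(F)\qquad\text{for all }y\text{ and }m.\tag{6}$$

**Directions.** *Directions* for $F$ are vectors $v_1,\dots,v_s$, with $s\ge1$, each of one of two types:

1. $v_j$ is a constant integer vector. In this case put $V_j=1$.
2. $v_j=w_j$ is a block of coordinates of $y$ with common range $[-V_j,V_j]$. These blocks are disjoint.

We require that
$$F\Big(u+\sum_jh_jv_j,\,y\Big)=F(u,y)+\sum_jh_jd_j(y),$$
where the $d_j$ are nonzero polynomials with $S(d_j)=S(F)V_j/U$. For type 2 we also require that every monomial of $d_j$ involves $w_j$, and that no other $d_i$ involves $w_j$. Type 2 is needed only for Theorem 3.

**Proposition 7.** Let $F$ be spread over $u$, with directions $v_1,\dots,v_s$, and put $S=S(F)$. There are $t\ge2$ and $c>0$ with the following property. Suppose that:

- $T^{-1/2}\le\delta\le1$, and $V_j\le\delta U$ for all $j$;
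- $f:\mathbb Z\to[-1,1]$ is supported on $|m|\ll S$, and $\|f\|_{t,S}\ll\delta$;
- $g_j:\mathbb Z^N\to[-1,1]$ is invariant under $u\mapsto u+v_j$;
- $\chi:\mathbb Z^N\to[-1,1]$ has period $q$ in every coordinate.

Then for every axis-parallel box $B'\subset B$,
$$\mathbb E\,1_{B'}(x)\chi(x)f(F(x))\prod_jg_j(x)\ll(q\mathcal L)^{O(1)}\delta^c.\tag{7}$$

*Proof.* Let $L=\delta^{-\theta}$, where the constant $0<\theta\le1/4$ is chosen at the end. We may assume $q\mathcal L\le L$, since otherwise (7) is trivial. Put $H_j=\lfloor U/(qLV_j)\rfloor$. Then $H_j\gg\delta^{-1/2}$ for all $j$, and $H_j\gg T^{1/2}$ for type 1. Also $qH_jS(d_j)\asymp S/L$.

*Step 1: freeing the base point.* Translate $u$ by $q\sum h_jv_j$ and average over $1\le h_j\le H_j$. This preserves $\chi$, and changes $1_{B'}$ on a set of relative size $O(1/L)$. The translate of $g_j$ does not depend on $h_j$. By (3), the left side of (7) is therefore
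$$\ll L^{-1}+\mathbb E\,\Phi(F(x),y)^{2^{-s}},$$
where
$$\Phi(m,y)=\mathbb E_{h^0,h^1}\prod_{\varepsilon\in\{0,1\}^s} f\Big(m+q\sum_jh_j^{\varepsilon_j}d_j(y)\Big)\in[0,1].$$
Since $\Phi\ge0$, we can apply (6). With Hölder's inequality, the left side of (7) is
$$\ll\mathcal L^{O(1)}L^{-c}+(L^4\Sigma)^{2^{-s}},\qquad\text{where}\quad\Sigma=\frac1S\,\mathbb E_y\sum_{m\in\mathbb Z}\Phi(m,y).\tag{8}$$

*Step 2: passing to box norms.* Regard $f$ as a function on $G=\mathbb Z/M\mathbb Z$, where $M\asymp S$ and $M/S$ is sufficiently large. The shifts are $O(S/L)$, so there is no wrap-around, and $\|f\|_{U^t(G)}\asymp\|f\|_{t,S}$. With $k_j=h_j^1-h_j^0$,
$$\Sigma\ll\mathbb E_y\mathbb E_k\mathbb E_{m\in G}\,\Delta_{qk_1d_1(y)}\cdots\Delta_{qk_sd_s(y)}f(m).$$
Condition each $k_j$ to be nonzero, at a cost of $O(\delta^{1/2})$.

Let $\eta$ consist of the coordinates of $y$ outside the blocks $w_j$. Given $\eta$, the increments $n_j=qk_jd_j(y)$ are independent. Call their laws $\nu_j^\eta$. Apply (3) for fixed $m$ and $\eta$, with $\Psi(n)=f(m+\sum n_j)$. This gives
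$$\Sigma\ll\delta^{1/2}+\big(\mathbb E_\eta[f]_{\nu_1^\eta,\dots,\nu_s^\eta}\big)^{2^{-s}}.\tag{9}$$

*Step 3: the hypothesis of Lemma 6.* Fix $j$ and drop it from the notation. View $\nu^\eta$ as a measure on $\mathbb Z$, and put $\varphi(\alpha)=\mathbb E_\eta|\widehat{\nu^\eta}(\alpha)|^2$ for $\alpha\in\mathbb R/\mathbb Z$. Write $e(z)=e^{2\pi iz}$.

For type 1, put $k^*=k-k'$. We have
$$\varphi(\alpha)=\mathbb E_{k,k'}\mathbb E_y\,e(\alpha qk^*d(y)).$$
For type 2, put $k^*=k$. We have
$$\varphi(\alpha)=\mathbb E_{k,k',w'}\mathbb E_{\eta,w}\,e\big(\alpha qk^*d(\eta,w)-\alpha qk'd(\eta,w')\big).$$
In both cases $|k^*|\le2H$, each value of $k^*$ has probability $O(1/H)$, and $\mathbb P(k^*=0)\ll T^{-1/2}$.

Let $y^{\mathbf e}$ be a monomial of $d$ attaining $S(d)$, and let $D$ be its degree. Apply Weyl differencing $e_i$ times in each variable $y_i$, without taking absolute values at the end. By maximality, no other monomial of $d$ is divisible by $y^{\mathbf e}$, so all the others disappear. For type 2 the term $d(\eta,w')$ also disappears, because $y^{\mathbf e}$ involves $w$. We obtain
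$$\varphi(\alpha)^{2^D}\ll\mathbb E_{k^*}\mathbb E_{l_1,\dots,l_D}\,\varpi(l)\,e(\alpha qc_0k^*l_1\cdots l_D).$$
Here $c_0$ is a nonzero integer, the $l_i$ are uniform on symmetric intervals whose lengths are $\gg T$ and have product $\asymp S(d)$, and $\varpi(l)\in[0,1]$ is the proportion of $y$ for which all shifted points remain in the box.

The terms with $k^*l_1\cdots l_D=0$ contribute $O(T^{-1/2})$. Put $R=HS(d)\asymp S/(qL)$. The other terms form a sum
$$\sum_{0<|n|\ll R}c_n\,e(\alpha qc_0n),\qquad |c_n|\ll\tau_{D+1}(|n|)/R,$$
where $\tau_{D+1}$ is the $(D+1)$-fold divisor function. This sum is bounded by $1$, and by Parseval its mean square is $\ll\mathcal L^{O(1)}/R$. Since $R\le T^{O(1)}$, it follows that $\int_0^1\varphi^\ell\ll\mathcal L^{O(1)}/R$ when $\ell$ is a large enough fixed power of $2$.

The trigonometric polynomial $\varphi^\ell$ has degree $O(S/L)$, which is less than $M$. Hence
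$$\sum_{\xi\bmod M}\varphi(\xi/M)^\ell=M\int_0^1\varphi^\ell\ll qL\mathcal L^{O(1)}\ll L^{O(1)}.$$

Lemma 6, (8) and (9) now bound the left side of (7) by $O(\mathcal L^{O(1)}L^{-c}+L^{O(1)}\delta^{c})$. The exponents do not depend on $\theta$. Taking $\theta$ small proves (7). ∎

## 5. A criterion for Bateman–Horn

We use one deep result. It rests on the inverse theorem of Leng, Sah and Sawhney [LSS] and on work of Tao and Teräväinen [TT].

**Leng's theorem** ([L, §5]). Let $z=\exp((\log M)^{1/10})$ and $\Lambda_z(n)=\prod_{p<z}\frac p{p-1}1_{p\nmid n}$. For all $t\ge2$ and $A>0$,
$$\|(\Lambda-\Lambda_z)1_{[1,M]}\|_{t,M}+\|\mu1_{[1,M]}\|_{t,M}\ll_{t,A}(\log M)^{-A}.$$

We need a model built from small periods, and use Heath-Brown's truncated Ramanujan expansion. Put $\gamma_p(n)=-1$ if $p\mid n$, and $\gamma_p(n)=1/(p-1)$ otherwise. Then $\gamma_p$ has mean $0$, and $|\gamma_p|$ has mean $2/p$. For squarefree $q$ put $\gamma_q=\prod_{p\mid q}\gamma_p$, and define
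$$\Lambda^\sharp_Q(n)=\sum_{q\le Q}\mu^2(q)\gamma_q(n).$$
For $n\ge1$ we have $|\Lambda^\sharp_Q(n)|\ll2^{\omega(n)}\log Q$. Let $\vartheta(n)=\log n$ if $n$ is prime, and $\vartheta(n)=0$ otherwise. All these functions are taken to vanish at non-integers.

A comparison similar to the next lemma appears in [KMTT].

**Lemma 8.** If $2\le Q\le(\log M)^{O(1)}$, then $\|(\vartheta-\Lambda_Q^\sharp)1_{[1,M]}\|_{t,M}^{2^t}\ll Q^{-1/2}$.

*Proof.* Proper prime powers are negligible. By Leng's theorem it suffices to treat $\Lambda_z-\Lambda_Q^\sharp$. This is the sum of $\gamma_q$ over the divisors $q>Q$ of $\prod_{p<z}p$.

Let $D=M^{2^{-t-2}}$. By Rankin's trick, the terms with $q>D$ contribute at most
$$D^{-1/\log z}\prod_{p<z}(1+3|\gamma_p(n)|)\ll D^{-1/\log z}(\log z)^34^{\omega(n)}$$
at $n$. Their Gowers norm is therefore smaller than any negative power of $\log M$.

For the terms with $Q<q\le D$, expand the $2^t$-th power of the norm as a sum over tuples $(q_\varepsilon)_{\varepsilon\in\{0,1\}^t}$. The product $\prod_\varepsilon\gamma_{q_\varepsilon}(m+\varepsilon\cdot h)$ has period $q=\operatorname{lcm}(q_\varepsilon)\le D^{2^t}$, and it is summed over a convex body of diameter $O(M)$. Replacing it by its mean costs $O(D^{2^{t+1}}/M)=O(M^{-1/2})$ in total.

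The mean is a product over $p\mid q$. The factor at $p$ vanishes if $p$ divides exactly one $q_\varepsilon$. Otherwise it is $O(p^{-2})$, because any two of the forms $m+\varepsilon\cdot h$ are independent modulo $p$. The total is $\ll\sum_{q>Q}O(1)^{\omega(q)}q^{-2}\ll Q^{-1/2}$. ∎

**Theorem 9.** Let $F_1,\dots,F_r$ be integer polynomials. Suppose that for each $i$:

(i) $F_i+a$ is absolutely irreducible for every $a\in\mathbb Q$;

(ii) for some splitting $x=(u,y)$, which may depend on $i$, the polynomial $F_i$ is spread over $u$ and has directions such that each of $F_1,\dots,F_{i-1}$ is invariant along at least one of them.

Then for every $A$ there is $C$ such that the system satisfies BH($A$), provided that every direction of type 2 has $V_j\le U\mathcal L^{-C}$.

*Proof.* We first show, for any $A$, that
$$\sum_{x\in B'\cap\mathbb Z^N}\prod_i\vartheta(P_i(x))=\mathfrak S|B'|+O(|B|\mathcal L^{-A})\tag{10}$$
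whenever $B'\subset B$ is an axis-parallel box on which every $P_i$ is positive.

Choose $M_i\asymp S(F_i)$ with $|P_i|\le M_i$ on $B$. Let $q_0$ be a common denominator of the $a_i$ and $a_i'$. Let $Q_1,\dots,Q_r$ be large fixed powers of $\mathcal L$, to be chosen.

*Replacing the primes by the model.* The difference $\prod_i\vartheta(P_i)-\prod_i\Lambda^\sharp_{Q_i}(P_i)$ is the sum over $i$ of
$$\prod_{j<i}\vartheta(P_j)\cdot(\vartheta-\Lambda^\sharp_{Q_i})(P_i)\cdot\prod_{j>i}\Lambda_{Q_j}^\sharp(P_j).\tag{11}$$
Fix $i$. Each factor with $j<i$ may be cut off to $P_j\in[1,M_j]$. It is then $O(\mathcal L)$ everywhere and invariant along a direction of $F_i$. The last product is a sum of at most $Q'=\prod_{j>i}Q_j$ functions, each bounded by $1$ and of period at most $q_0Q'$.

Take $t$ and $c$ from Proposition 7 for $F_i$. Put $\delta=Q_i^{-2^{-t-1}}$ and $Y=\delta^{-c/2}$. Write
$$(\vartheta-\Lambda^\sharp_{Q_i})1_{[1,M_i]}=f'+f'',$$
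where $f''$ is the part supported on $2^{\omega(n)}>Y$. Then $|f'|\ll\mathcal LY$, and for every $k\ge1$,
$$|f''(n)|\ll\mathcal L\,2^{(k+1)\omega(n)}Y^{-k}.\tag{12}$$
By (12) with $k=1$ and Lemma 5(c), the contribution of $f''$ to the sum of (11) over $B'$ is $\ll|B|\mathcal L^{O(1)}Q'/Y$.

Now use (12) with the fixed value $k=\lceil2^{t+2}/c\rceil$. This gives $\|f''\|_{t,M_i}\ll\mathcal L^{O(1)}/Q_i\ll\delta$ once $Q_i$ is large enough. By Lemma 8, $\|f'\|_{t,M_i}\ll\delta$.

Put $f(m)=f'(a_im+a_i')/(\mathcal L^2Y)$. The integers $m$ with $a_im+a_i'\in\mathbb Z$, if there are any, form a residue class, which is mapped affinely onto another residue class. Hence $\|f\|_{t,S(F_i)}\ll\delta$. If $\mathcal L^C\ge Q_i$, Proposition 7 applies and bounds the contribution of $f'$ by $O(|B|(\mathcal LQ')^{O(1)}Y\delta^c)$.

Altogether, the sum of (11) over $B'$ is $\ll|B|(\mathcal LQ')^{O(1)}/Y$. Here $Y$ is a fixed positive power of $Q_i$, and the exponent $O(1)$ does not depend on the choice of the $Q_j$. Choose $Q_r,Q_{r-1},\dots,Q_1\ge\mathcal L^{4A}$ in that order, and then choose $C$. Every term (11) then contributes $O(|B|\mathcal L^{-A})$.

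*The main term.* Expanding the models and using periodicity gives
$$\sum_{x\in B'\cap\mathbb Z^N}\prod_i\Lambda^\sharp_{Q_i}(P_i(x))=|B'|\sum_{\substack{q_i\le Q_i\\ \text{squarefree}}}\ \prod_p\mathfrak m_p(\{i:p\mid q_i\})+O(|B|T^{-1/2}),$$
where
$$\mathfrak m_p(I)=\int_{\mathbb Z_p^N}1_{\{\text{all }P_i(x)\in\mathbb Z_p\}}\prod_{i\in I}\gamma_p(P_i(x))\,dx.$$
We have $\sum_I\mathfrak m_p(I)=\beta_p$, and $\mathfrak m_p(\emptyset)=1$ for $p\nmid q_0$.

If $|I|=1$, then (i) and the Lang–Weil bound give $\mathfrak m_p(I)\ll p^{-3/2}$. By (ii), no two of the irreducible polynomials $P_i$ are proportional. So the common zeros of any two have density $O(p^{-2})$ modulo $p$, and $\mathfrak m_p(I)\ll p^{-2}$ for $|I|\ge2$. The completed sum therefore converges absolutely to $\mathfrak S$, with tail $O((\min Q_i)^{-1/4})$. This proves (10).

*Removing the weights.* Let $L=\lceil\mathcal L^{A_1}\rceil$ with $A_1$ large, and partition $B$ into $L^{2N}$ congruent boxes. On each of them, $P_i$ varies by $O(S(F_i)/L^2)$. Discard the boxes that meet $\partial K$ or contain a point with some $|P_i|\le S(F_i)/L$. By convexity and Lemma 5(a), their total volume and their number of lattice points are $O(|B|L^{-c})$.

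On each remaining box inside $K$, either some $P_i$ is negative throughout, or all $P_i\ge2$ and every $\log P_i$ is constant up to $O(1/L)$. Apply (10) with $A+2NA_1$ in place of $A$, and sum over the boxes. This gives (1).

For (2), apply Proposition 7 to $F_r$ with $f(m)=(\mu1_{[1,M_r]})(a_rm+a_r')$, using Leng's theorem and the same partition. ∎

## 6. Determinants and Pfaffians are spread

Let $\lambda=\lambda(u)\in\mathbb Z^k$ be a row vector given by a fixed integer affine map whose linear part has rank $k$. Let $Y=Y(y)$ be a matrix of integer polynomials of degree at most $1$, all of size $O(U)$ on $B$. We consider three shapes.

**(D)** $Y$ has size $(k-1)\times k$, and
$$F=\det\begin{pmatrix}Y\\ \lambda\end{pmatrix}=\lambda\cdot b(y),$$
where $b$ is the vector of signed maximal minors of $Y$.

**(P)** $Y$ is skew-symmetric of odd size $k$, and
$$F=\mathrm{Pf}\begin{pmatrix}Y&-\lambda^{\mathsf T}\\ \lambda&0\end{pmatrix}=\lambda\cdot b(y),$$
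where $b$ is the vector of signed principal Pfaffians of $Y$ of size $k-1$.

**(S)** $Y$ is symmetric of size $k-1$, $\lambda=(\xi,\zeta)$, and
$$F=\det\begin{pmatrix}Y&\xi^{\mathsf T}\\ \xi&\zeta\end{pmatrix}=\zeta\det Y-\xi\,\mathrm{adj}(Y)\,\xi^{\mathsf T}.$$
In this case we assume that $B$ is the cube and that $\deg\det Y=k-1$.

**Lemma 10.** In each case, if $F$ is irreducible over $\mathbb Q$, then $F+a$ is absolutely irreducible for all $a\in\mathbb Q$, and $F$ is spread over $u$.

*Proof.* The case $k=1$ is trivial, so let $k\ge2$.

*Irreducibility.* After an affine change of variables over $\mathbb Q$, the entries of $\lambda$ are among the variables. In (D) and (P), the $b_j$ have no common nonconstant factor, since $F$ is irreducible. Any factorisation of $F+a$ has a factor free of $\lambda$, and this factor divides every $b_j$.

In (S), $\det Y$ and the entries of $\mathrm{adj}\,Y$ likewise have no common nonconstant factor. Any factorisation of $F+a$ has a factor free of $\zeta$. It divides $\det Y$, so it depends only on $y$, and hence it also divides the entries of $\mathrm{adj}\,Y$. Coprimality persists over $\overline{\mathbb Q}$, so the first claim follows.

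*A lattice bound.* Each value of $\lambda$ has probability $O(U^{-k})$, so it suffices to count the vectors $\lambda$ with $|\lambda|\ll U$ and $F=m$. We use the following fact, as in Katznelson's count of singular matrices [K].

> $(\ast)$ If a lattice $\Gamma$ of rank $k-1$ contains $k-1$ independent vectors of length $O(U)$, then every translate of $\Gamma$ has $O(U^{k-1}/\operatorname{covol}\Gamma)$ points of length $O(U)$.

It holds because $\Gamma$ has a fundamental domain of diameter $O(U)$.

*Cases (D) and (P).* Let $\mathcal G$ be the set where
$$\gcd(b(y))\le L\qquad\text{and}\qquad|b(y)|\ge \max_jS(b_j)/L.$$
By Lemma 5, its complement has probability $O(L^{-c})$.

We have $Yb=0$, and $Y$ has rank $k-1$ whenever $b\ne0$. So the rows of $Y$ supply $k-1$ independent vectors of length $O(U)$ in $\Gamma=b^\perp\cap\mathbb Z^k$. This lattice has covolume $|b|/\gcd(b)$. By $(\ast)$, on $\mathcal G$,
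$$\mathbb P_u(F=m)\ll\frac{\gcd(b)}{U|b|}\le\frac{L^2}{U\max_jS(b_j)}\le\frac{L^2}{S(F)}.$$

*Case (S).* Put $D=\det Y$ and $\langle\xi,\xi'\rangle=\xi\,\mathrm{adj}(Y)\,\xi'^{\mathsf T}$. No irreducible factor of $D$ divides all entries of $\mathrm{adj}\,Y$. We can therefore fix $\xi_0\in\mathbb Z^{k-1}$, outside finitely many proper subvarieties, so that the polynomial $D'=\langle\xi_0,\xi_0\rangle$ is coprime to $D$. Then $D$ and $D'F$ are coprime polynomials. Let $\mathcal G$ be the set where
$$|D|\ge T^{k-1}/L,\qquad2^{\omega(D)}\le L,\qquad\gcd(D,D'F)\le L.$$
By Lemma 5, its complement has probability $O(\mathcal L^{O(1)}L^{-c})$.

Fix $y$ and $m$ such that $F(u,y)=m$ for some $(u,y)\in\mathcal G$. Then $\gcd(D,D'm)\le L$. By Jacobi's identity, every $2\times2$ minor of $\mathrm{adj}\,Y$ is divisible by $D$. Hence $\langle\xi_0,\xi\rangle^2\equiv D'\langle\xi,\xi\rangle\pmod D$, and $F=m$ implies
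$$\langle\xi_0,\xi\rangle^2\equiv-D'm\pmod D.$$
The number of square roots of $-D'm$ modulo $D$ is $\ll2^{\omega(D)}\gcd(D,D'm)\le L^2$.

Each square root confines $\xi$ to a translate of $\Gamma=\{\xi:D\mid\langle\xi_0,\xi\rangle\}$. This lattice contains the rows of $Y$. The image of $\xi\mapsto\langle\xi_0,\xi\rangle\bmod D$ contains $D'$, so the index of $\Gamma$ is at least $|D|/\gcd(D,D')\ge T^{k-1}/L^2$. By $(\ast)$, each square root gives $O(L^2)$ vectors $\xi$.

Finally, $\xi$ determines $\zeta$. So there are $O(L^4)$ vectors $\lambda$, and $\mathbb P_u(F=m)\ll L^4T^{-k}=L^4/S(F)$. ∎

## 7. Proofs of Theorems 1–4

Generic determinants, Pfaffians and symmetric determinants are irreducible, and they remain so after a surjective affine substitution. In every case below, Lemma 10 therefore gives condition (i) of Theorem 9 and the spread property. It remains to order the polynomials and choose the directions.

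**Proof of Theorem 1.** Let $u$ consist of the free entries of the last rows of $X_1,\dots,X_d$. Let $E\in V(\mathbb Z)$ be the basis matrix belonging to one free entry of the last row, taking the diagonal entry in the symmetric case.

Fix $i$. For each $j<i$, choose $\mathbf c\in\mathbb Z^d$ with $\psi_j(\mathbf c)=0\ne\psi_i(\mathbf c)$. If $i=1$, choose any $\mathbf c$ with $\psi_1(\mathbf c)\neq0$. Use the constant directions $(c_1E,\dots,c_dE)$. The $j$-th polynomial is invariant along the $j$-th direction. The $i$-th polynomial is jointly affine-linear along these directions. Each increment is $\psi_i(\mathbf c)$ times a cofactor, which is a polynomial in $y$ of degree $n-1$. ∎

**Proof of Theorems 2(a) and 3.** Write $M_{I,J}$ for the minor with row set $I$ and column set $J$. Order the minors by $\max I$, and then by $|I|$.

For $F=M_{I,J}$, let $u$ be row $i_*=\max I$. The other rows in $I$ have entries $O(U)$, so $F$ has shape (D). Take as directions the unit vectors indexed by $j\in J$. Their increments are cofactors, with $S(d_j)=S(F)/U$.

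Let $M_{I',J'}$ be an earlier minor. If $\max I'<i_*$, it does not involve $u$. Otherwise $|J'|\le|J|$, so it is invariant along one of these unit vectors unless $J'=J$. That case is excluded in Theorem 2(a), which is therefore proved.

For Theorem 3, add row $i$ as a direction of type 2 for every $i<i_*$ with $i\notin I$. Its increment is
$$d_i=\pm M_{(I\setminus\{i_*\})\cup\{i\},\,J},\qquad S(d_i)=S(F)\,U_i/U_{i_*}.$$
Every monomial of $d_i$ involves row $i$, and no other increment involves that row. Also $U_i\le U_{i_*}\mathcal L^{-C}$.

In the remaining case we have $J'=J$, $\max I'=i_*$ and $I'\ne I$. Choose $i\in I'\setminus I$. Adding row $i$ to row $i_*$ leaves $M_{I',J}$ unchanged. ∎

**Proof of Theorem 2(b).** Order the Pfaffians $\mathrm{Pf}_I$ by $\max I$, and then by $|I|$. For $\mathrm{Pf}_I$, put $i_*=\max I$ and $u=(x_{j,i_*})_{j<i_*}$. The shape is (P). Take the unit vectors indexed by $j\in I\setminus\{i_*\}$. Their increments are $\pm\mathrm{Pf}_{I\setminus\{j,i_*\}}$. An earlier Pfaffian either does not involve $u$, or omits some index $j\in I\setminus\{i_*\}$. In both cases it is invariant along one of the directions. ∎

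**Proof of Theorem 2(c).** List the entries above the diagonal first. For each of them, let $u$ be that entry, with the unit direction. Then list the leading principal minors by size. For the minor of size $k$, take $u=(x_{1k},\dots,x_{kk})$. The shape is (S). Use the single direction $x_{kk}$, whose increment is the leading minor of size $k-1$. No earlier polynomial involves $x_{kk}$. ∎

The hypotheses of Theorem 9 pass to subsystems, which completes Theorem 2.

**Proof of Theorem 4.** Let $u$ be the variables in the last row. In shapes (D) and (P), use the unit vector indexed by a $j$ for which $\deg b_j$ is largest. In shape (S), use the direction of $\zeta$. ∎

## References

- [AW] N. Achenjang, K. Woo, *Prime values of linear forms and a quadratic form: one proof and two arithmetic applications*, arXiv:2611.16062.
- [DS] K. Destagnol, E. Sofos, *Rational points and prime values of polynomials in moderately many variables*, Bull. Sci. Math. 156 (2019).
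- [GS] B. Green, M. Sawhney, *Primes of the form $p^2+nq^2$*, arXiv:2410.04189.
- [GT] B. Green, T. Tao, *Linear equations in primes*, Ann. of Math. 171 (2010).
- [GTZ] B. Green, T. Tao, T. Ziegler, *An inverse theorem for the Gowers $U^{s+1}[N]$-norm*, Ann. of Math. 176 (2012).
- [HN] T. Horesh, A. Nevo, *Prime points in orbits: some instances of the Bourgain–Gamburd–Sarnak conjecture*, arXiv:1707.04746.
- [K] Y. R. Katznelson, *Singular matrices and a uniform bound for congruence groups of $SL_n(\mathbb Z)$*, Duke Math. J. 69 (1993).
- [KKL] N. Kravitz, B. Kuca, J. Leng, *Quantitative concatenation for polynomial box norms*, arXiv:2407.08636.
- [KMTT] B. Krause, H. Mousavi, T. Tao, J. Teräväinen, *Pointwise convergence of bilinear polynomial averages over the primes*, arXiv:2409.10510.
- [KW] G. Kotsovolis, K. Woo, *Prime number theorems for polynomials from homogeneous dynamics*, arXiv:2312.11445.
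- [L] J. Leng, *Efficient equidistribution of nilsequences*, arXiv:2312.10772.
- [LSS] J. Leng, A. Sah, M. Sawhney, *Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm*, arXiv:2402.17995.
- [NS] A. Nevo, P. Sarnak, *Prime and almost prime integral points on principal homogeneous spaces*, Acta Math. 205 (2010).
- [TT] T. Tao, J. Teräväinen, *Quantitative bounds for Gowers uniformity of the Möbius and von Mangoldt functions*, arXiv:2107.02158.
- [TZ] T. Tao, T. Ziegler, *Polynomial patterns in the primes*, Forum Math. Pi 6 (2018).
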